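\documentclass[11pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathscr D}
\newcommand{\ee}{\mathbf e}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
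\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The Bombieri--Dwork conjecture for integrals]{The Bombieri--Dwork conjecture for Euler--Laplace integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bombieri--Dwork conjecture for all differential equations that are solved by integrals $\int e^{\varphi}f_1^{s_1}\cdots f_r^{s_r}\omega$ with algebraic $\varphi,f_j,\omega$ and arbitrary complex exponents. For $E$-functions given by such integrals, we also prove that Siegel's original growth condition is equivalent to the modern one. Both results follow from a criterion: an equation of this kind comes from geometry as soon as it is regular singular with rational local exponents. The proof combines the behaviour of the integrals for large exponents with the theorems of Ax and Gelfond--Schneider.
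\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction and overview}

Two definitions of $E$-functions are in use in transcendental number theory. Let $(a_n)$ be a sequence of algebraic numbers satisfying a linear recurrence with polynomial coefficients. Let $H_n$ be the maximum of the common denominator of $a_0,\dots,a_n$ and of the absolute values of their conjugates. In 1929, Siegel \cite{Siegel} called $\sum a_nt^n/n!$ an $E$-function if $\log H_n=o(n\log n)$. Much of the later literature asks for $\log H_n=O(n)$ instead. We speak of $E$-functions in the \emph{wide} and in the \emph{strict} sense, and we call $\sum a_nt^n$ a $G$-function in the corresponding sense. It is an old problem to show that the two senses agree; see \cite{Shidlovskii,GevreyII,Lepetit}.

Behind this problem lies the question of where such series come from. Power series with algebraic coefficients that solve Picard--Fuchs equations are strict $G$-functions. The Bombieri--Dwork conjecture predicts that, conversely, the minimal differential equation of a $G$-function is a product of factors of Picard--Fuchs equations \cite{Gfunctions}. Equations of this kind are said to be \emph{of geometric origin}.

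Classical special functions belong to a larger class, that of the integrals
\[
y(t)=\int_\gamma e^{\varphi(t,x)}f_1(t,x)^{s_1}\cdots f_r(t,x)^{s_r}\,\omega .
\]
Here the functions $\varphi$ and $f_j$ and the differential form $\omega$ are algebraic and defined over $\Qb$, the number of variables $x$ is arbitrary, and the exponents $s_j$ are complex numbers. We say that a differential equation is \emph{of Euler--Laplace type} if each of its irreducible factors occurs in the equation of such an integral; see Definition \ref{def:type}. When $\varphi=0$ and the $s_j$ are rational, the equation is of geometric origin. Integrals with irrational exponents can produce $G$-functions too, which leads to the following question:

\medskip
\emph{If a $G$-function in the wide sense is given by an Euler--Laplace integral, is its minimal equation of geometric origin?}
\medskip

For a single hypergeometric series, a positive answer follows from Galochkin's classification \cite{Galochkin}. For rigid equations, it follows from Katz's algorithm \cite{KatzRigid}; see also \cite{Wakabayashi}. The work of Gorelov \cite{Gorelov} shows that the two definitions of $E$-functions agree in order at most two. In these cases, the equation is controlled by its local behaviour at the singularities. By contrast, the equation of a general integral has accessory parameters. An irrational $s_j$ might affect those without leaving any trace in the local exponents, and new factors might split off at special irrational values. We show that neither phenomenon occurs.

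\begin{mainthm}
A differential equation of Euler--Laplace type is of geometric origin if and only if it is regular singular with rational local exponents. In particular:
\begin{enumerate}
\item The Bombieri--Dwork conjecture holds for equations of Euler--Laplace type.
\item An $E$-function or $G$-function in the wide sense whose minimal equation is of Euler--Laplace type is an $E$-function or $G$-function in the strict sense.
\end{enumerate}
\end{mainthm}

There is no restriction on the order of the equation, and no genericity assumption on the integrand. We do not settle the two conjectures for arbitrary differential equations. The criterion itself is false for those, since regular singular equations with fixed rational exponents usually move in continuous families, and only countably many of them are of geometric origin.

Here is how the proof goes. A topological argument first reduces it to the case $\varphi=0$. We then let $s$ vary in the smallest affine subspace with rational equations that contains it. The resulting family of differential modules is periodic in $s$. It follows that, on each of its generic composition factors, the traces of the monodromy are trigonometric polynomials and the local exponents are affine functions with rational coefficients. The set of parameters at which such a factor decomposes further is algebraic both in $s$ and in $e^{2\pi is}$. By the theorems of Ax and Gelfond--Schneider, this set is contained in a union of rational hyperplanes, and so it misses the point we started from. This use of transcendence is due to Simpson \cite{Simpson}. The systematic use of periodicity in the exponents is due to Etingof and Varchenko \cite{EV}.

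It remains to see that a factor with constant local exponents has constant monodromy. For this we let $s=a+wv$ go to infinity along a rational line. The factor can then be written as a system $Y'=wB(t,1/w)Y$. As the saddle point method suggests, the eigenvalues of $B(t,0)$ are logarithmic derivatives $G'/G$ of algebraic functions, namely of the critical values of $\prod f_j^{v_j}$. A zero of $G$ would make some local monodromy grow exponentially with $w$. Hence every $G$ is constant and $B(t,0)$ is nilpotent. The traces of the monodromy then grow too slowly to be non-constant trigonometric polynomials. We can therefore move $s$ to a rational point without changing the factor.

\section{Differential modules attached to Euler--Laplace integrals}

In this section, we define the modules of Euler--Laplace type, recall the topological description of their solutions, and show that the exponential can be dispensed with in the regular singular case. We view $\Qb$ as a subfield of $\bC$ and set $F=\Qb(t)$.

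\begin{para}\label{par:conventions}
A \emph{differential module} is a finite-dimensional vector space over $k(t)$ with an action of $\partial=d/dt$, where $k$ is a field containing $\Qb$. Unless otherwise stated, $k=\bC$. An extension of algebraically closed fields of constants preserves irreducibility and creates no new isomorphisms. We therefore identify modules over $F$ with their extensions to $\bC(t)$.

The \emph{monodromy} of a module is that of its local system of solutions. By the Riemann--Hilbert correspondence, the composition factors of a regular singular module correspond to those of its monodromy, and hence are determined by the traces of the latter. Local exponents are considered at all points of $\bP^1$ and are well defined modulo $\bZ$.
\end{para}

\begin{para}
Let $X$ be a smooth quasi-projective variety over $F$. Let $f_1,\dots,f_r$ be invertible functions and $\varphi$ a regular function on $X$. For $s\in\bC^r$, we write $f^s=\prod f_j^{s_j}$ and $\dlog f^s=\sum s_j\,df_j/f_j$. Given an integer $i\geq0$, the twisted de Rham cohomology
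\[
M(s,\varphi)=\bH^i\bigl(X_{\bC(t)},\ (\Omega^\bullet,\ d+d\varphi+\dlog f^s)\bigr)
\]
is a differential module for the Gauss--Manin connection. We abbreviate $M(s,0)$ to $M(s)$. Multiplication by $f^\nu$ gives isomorphisms
\begin{equation}\label{eq:periodic}
M(s+\nu)\cong M(s)\qquad(\nu\in\bZ^r).
\end{equation}
\end{para}

\begin{defn}\label{def:type}
A differential module is \emph{of Euler--Laplace type} if each of its composition factors is a subquotient of some $M(s,\varphi)$. It is \emph{of Euler type} if one can take $\varphi=0$, and \emph{of geometric origin} if one can take $\varphi=0$ and $s=0$. The same terms apply to a differential operator, and to a function satisfying a linear differential equation, through the module that it defines or generates.
\end{defn}

\begin{para}\label{par:rational}
Integration along a flat family of cycles is a solution of $M(s,\varphi)$, so the integrals of the introduction are of Euler--Laplace type. The class is stable under sums and, by the K\"unneth formula, under products. It contains the hypergeometric series with algebraic parameters, since irreducible hypergeometric modules are convolutions of modules of rank one \cite[Ch.\,5]{KatzESDE}.

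If $s$ is rational with denominator $b$, then $M(s)$ is a direct summand of the cohomology of the \'etale cover $y_j^b=f_j$ of $X$, and hence is of geometric origin. Modules of geometric origin are regular singular with rational local exponents \cite{KatzNilpotent}.
\end{para}

\begin{para}\label{par:compactification}
Choose a smooth projective compactification $\overline X$ of $X$ whose boundary $D$ has strict normal crossings, and such that $\varphi$ extends to a morphism $\overline X\to\bP^1$. Let $P\subseteq D$ be the polar locus of $\varphi$. These data spread out over $U=\bP^1\setminus\Sigma$, for a finite set $\Sigma\subset\bP^1(\Qb)$ containing $\infty$.

For $t\in U(\bC)$, let $\widetilde X_t$ be the real oriented blow-up of $\overline X_t$ along the components of $D_t$. This is a manifold with corners with interior $X_t$. The arguments of the $f_j$ extend continuously to it, and so does the local system $\cL_s$ spanned by the branches of $f^s$. The argument of $\varphi$ extends near the points above $P_t$. Let $B_t$ be the set of points above $P_t$ at which $\cos(\arg\varphi)<0$. We take $\Sigma$ large enough for all these spaces to form locally trivial families over $U$, compatibly with the stratification of $D$. Note that $\Sigma$ does not depend on $s$.
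\end{para}

\begin{thm}[Deligne, Hien]\label{thm:comparison}
Outside finitely many points of $U$, integration identifies the local system $H_i(\widetilde X_t,B_t;\cL_s)$ with the local system of solutions of $M(s,\varphi)$. The module $M(s)$ is regular singular, and its solutions form the local system $H_i(X_t,\cL_s)$.
\end{thm}

\begin{proof}
For $\varphi=0$, these are the comparison and regularity theorems of \cite[II, \S\S6--7]{Deligne}. In general, the relative homology group is the rapid decay homology, which is dual to de Rham cohomology by \cite{Hien}. For its description by the real blow-up and its behaviour in families, see \cite{HR,MH}.
\end{proof}

\begin{prop}\label{prop:noexp}
Every regular singular module of Euler--Laplace type is of Euler type.
\end{prop}

\begin{proof}
Let $N$ be a regular singular composition factor of $M(s,\varphi)$. By \ref{par:conventions}, it suffices to find its monodromy, which is irreducible, in a module with $\varphi=0$. By the long exact sequence of the pair $(\widetilde X_t,B_t)$, this monodromy occurs in $H_i(X_t,\cL_s)$ or in $H_{i-1}(B_t,\cL_s)$. In the first case we are done. In the second case, we decompose $B_t$ as A'Campo \cite{ACampo} decomposes a Milnor fibre.

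For a non-empty set $J$ of components of $P$, let $P_J$ be their intersection and let $B_{J,t}$ be the part of $B_t$ above $P_J$. The sets $B_{J,t}$ are the intersections of the members of a finite closed semi-algebraic cover of $B_t$. By the Mayer--Vietoris spectral sequence, the monodromy of $N$ occurs in one of the local systems $H_j(B_{J,t},\cL_s)$.

Let $P_J^\circ$ be the complement in $P_J$ of the other components of $D$. Let $T_J\to P_J^\circ$ be the fibre product of the normal bundles of the components in $J$, with their zero sections removed. The leading terms $\ini(f_j)$ and $\ini(\varphi)$ are invertible functions on $T_J$, and $\ini(\varphi)$ is homogeneous of non-zero degree for each factor of the torus that acts on $T_J$. Therefore $X_J=\{\ini(\varphi)=-1\}$ is a smooth variety over $F$, and the open set $\{\Re\ini(\varphi)<0\}$ of $T_{J,t}$ is the product of $X_{J,t}$ with a half-plane. The quotient of this open set by $\bR_{>0}^J$ is the interior of the manifold with corners $B_{J,t}$.

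We obtain a homotopy equivalence $X_{J,t}\to B_{J,t}$, continuous in $t$, which pulls $\cL_s$ back to the local system of $\ini(f)^s$. Hence $H_j(B_{J,t},\cL_s)$ is the local system of solutions of the module $M(s)$ attached to $X_J$ and $\ini(f)$.
\end{proof}

\section{Varying the exponents}

From now on and until Section \ref{sec:arith}, we take $\varphi=0$. In this section, we let $s$ move in an affine space and study the composition factors of the generic member of the family. The main point is that they do not decompose any further at parameters that satisfy no rational linear relation.

\begin{para}\label{par:family}
Fix $X$, $f$ and $i$, a vector $a\in\bQ^r$, and an $r\times m$ matrix $\iota$ with integer entries. For $c\in\bC^m$, set
\[
M_c=M(a+\iota c),\qquad \ee(c)=(e^{2\pi ic_1},\dots,e^{2\pi ic_m}).
\]
The integrand is $f^ag^c$, where $g_1,\dots,g_m$ are monomials in the $f_j^{\pm1}$. Replacing $c$ with a vector of indeterminates $w$, we obtain a differential module $M$ over $\Qb(w)(t)$.

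We call $c$ \emph{free} if $1,c_1,\dots,c_m$ are linearly independent over $\bQ$. The letter $S$ will stand for a dense Zariski open subset of $\bC^m$ defined over $\Qb$, which we shrink finitely many times. Since $\bZ^m$ is Zariski dense, every point of $\bC^m$ has an integral translate in $S$. After the choice of a basis, a module over $\Qb(w)(t)$ can be specialised at the points of such a set.
\end{para}

\begin{lem}\label{lem:specialisation}
There is a locally finite union $\cR\subset\bC^m$ of affine hyperplanes with rational equations such that, for $S$ small enough and $c\in S\setminus\cR$, the specialisation of $M$ at $c$ is isomorphic to $M_c$ over $\Qb(c)(t)$.
\end{lem}

\begin{proof}
The residues of $\dlog(f^ag^w)$ along the components of $D$ are affine functions of $w$ with rational coefficients. Let $\cR$ be the set where one of the non-constant residues takes an integral value, and let $e$ be an integer larger than all the constant ones. Consider the complex
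\begin{equation}\label{eq:logcomplex}
\bigl(\Omega^\bullet_{\overline X/F}(\log D)(eD)\otimes_FF[w],\ d+\dlog(f^ag^w)\bigr).
\end{equation}
At the generic point, and at every $c\notin\cR$, no residue of the connection on $\cO(eD)$ is a positive integer. At those points the complex therefore computes the twisted de Rham cohomology of $X$; see \cite[II, \S\S3 and 6]{Deligne}. Its hypercohomology groups are finitely generated $F[w]$-modules with a Gauss--Manin connection. Once a non-zero polynomial $h\in\Qb[t,w]$ is inverted, they are free and commute with base change. It suffices to choose $S$ so that $h(t,c)\neq0$ in $\bC[t]$ for all $c\in S$.
\end{proof}

\begin{para}\label{par:factors}
By \eqref{eq:periodic}, the translations of $w$ by $\bZ^m$ permute the isomorphism classes of the composition factors of $M$ over $\Qb(w)(t)$. After multiplying $\iota$ by a positive integer and dividing $w$ by the same integer, we may and do assume that each class is fixed.

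Fix a composition series of $M$, and let $E$ be one of its factors, of rank $n$. We write $E_c$ for its specialisation at $c\in S$. For $S$ small enough and $c\in S\setminus\cR$, the modules $E_c$ obtained from the various factors are the graded pieces of a filtration of $M_c$. Taking a point $c$ with algebraically independent coordinates, we see that $E$ is regular singular.

Choose a cyclic vector, so that $E$ is given by a Fuchsian operator. Shrink $S$ so that its singular points and the points of $\Sigma$ do not collide over $S$. Then $E_c$ is regular singular for all $c\in S$, and its indicial equations are the specialisations of those of $E$. Its monodromy around the points outside $\Sigma$ is trivial for $c\notin\cR$, and hence for all $c\in S$ by continuity. For each $\gamma\in\pi_1(U(\bC))$, the trace
\[
\tau_\gamma(c)=\operatorname{tr}(\gamma\mid \text{solutions of }E_c)
\]
is therefore a well-defined holomorphic function on $S$.
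\end{para}

\begin{lem}\label{lem:traces}
Each $\tau_\gamma$ is a Laurent polynomial in $\ee(c)$ with coefficients in $\Qb$.
\end{lem}

\begin{proof}
For $\nu\in\bZ^m$, the equality $\tau_\gamma(c+\nu)=\tau_\gamma(c)$ holds on a dense open set, and hence wherever both sides are defined. The translates of $S$ cover $\bC^m$, so $\tau_\gamma$ extends to a holomorphic function of $q=\ee(c)\in(\bC^\times)^m$.

Set $R=\Qb[q_1^{\pm1},\dots,q_m^{\pm1}]$. The local systems $\cL_{a+\iota c}$ are the specialisations of a local system $\cL$ of free $R$-modules of rank one. The $R$-modules $H_j(X_t,\cL)$ are finitely generated, so some monic polynomial $Q\in R[T]$ annihilates the action of $\gamma$ on all of them. The equivariant spectral sequence
\[
\Tor^R_k(H_j(X_t,\cL),\bC)\ \Longrightarrow\ H_{j+k}(X_t,\cL_{a+\iota c})
\]
shows that the eigenvalues of $\gamma$ on the solutions of $M_c$ are roots of the specialisation of $Q$ at $\ee(c)$. For $c\in S\setminus\cR$, the number $\tau_\gamma(c)$ is a sum of $n$ such roots. Hence the function $\tau_\gamma$ is integral over $R$. It thus has polynomial growth on the torus, and is a Laurent polynomial. Its orbit under $\Aut(\bC/\Qb)$ is finite, so its coefficients are algebraic.
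\end{proof}

\begin{lem}\label{lem:exponents}
The local exponents of $E$ at the points of $\Sigma$ are of the form $\pair{\mu}{w}+\beta$, with $\mu\in\bQ^m$ and $\beta\in\bQ$.
\end{lem}

\begin{proof}
The exponents $\rho_1,\dots,\rho_n$ at a given point are algebraic functions of $w$, and integral translations permute their classes modulo $\bZ$. For each $l$, the symmetric functions of the derivatives $\partial\rho_k/\partial w_l$ are therefore periodic rational functions, hence constant. Thus $\rho_k=\pair{\mu_k}{w}+\beta_k$ with constant $\mu_k$ and $\beta_k$. The group $\pair{\mu_k}{\bZ^m}$ has finite image in $\bC/\bZ$, so $\mu_k$ is rational. If $c$ is a rational point of $S\setminus\cR$, then $E_c$ has rational exponents by \ref{par:rational}, and so $\beta_k$ is rational too.
\end{proof}

We call the vectors $\mu$ that appear in this lemma the \emph{gradients} of $E$.

\begin{prop}\label{prop:irreducible}
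For $S$ small enough and every free $c_0\in S$, the module $E_{c_0}$ is a direct sum of copies of one irreducible module.
\end{prop}

\begin{proof}
The ring $\End(E)$ is a finite-dimensional division algebra over $\Qb(w)$. Every integral translation of $w$ lifts to an automorphism of its centre. The branch divisor of the centre over $\bA^m$ is thus stable under $\bZ^m$, and hence empty. By purity and the simple connectedness of $\bA^m$, the centre is $\Qb(w)$. It follows that, over an algebraic closure of this field of constants, $E$ is a sum $V^{\oplus b}$ of copies of an irreducible module $V$, say of rank $n_0$. Shrinking $S$, we may assume that for every $c\in S$ there is an isomorphism $E_c\cong V_c^{\oplus b}$ with $V_c$ of rank $n_0$. The module $V_c$ is irreducible if the coordinates of $c$ are algebraically independent.

Let $Y\subseteq\bC^m$ be the set of points $c$ at which the infinite matrix $(\tau_{\gamma\delta}(c))_{\gamma,\delta}$ has rank less than $n_0^2$. By Burnside's theorem, a point $c\in S$ lies outside $Y$ if and only if $V_c$ is irreducible, that is, if and only if $E_c$ has length $b$. In particular, $Y\neq\bC^m$. We must show that $Y$ contains no free point. We do so by comparing two algebraic structures on it, as in \cite{Simpson}.

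First, Lemma \ref{lem:traces} gives $Y=\ee^{-1}(Z)$, for a closed subvariety $Z$ of the torus that is defined over $\Qb$. Secondly, the length of $E_c$ does not change when an element of $\Aut(\bC/\Qb)$ is applied to $c$. Hence $Y\cap S$ is stable under this group, and so is $Y$ by periodicity. The orbit of a point is dense, for the complex topology, in its Zariski closure over $\Qb$. Being closed, $Y$ is therefore a union of irreducible subvarieties of $\bC^m$ defined over $\Qb$. There are countably many of those, so by Baire's theorem every irreducible component $Y_0$ of the analytic set $Y$ is one of them.

By Ax's theorem \cite{Ax}, the Zariski closure of the image under $\ee$ of an irreducible algebraic variety is a translate of a subtorus. In the case of $Y_0$, this translate lies in $Z$. Since $Y_0$ is a component of $\ee^{-1}(Z)$, the translate is equal to $\ee(Y_0)$ and is an irreducible component of $Z$. It is therefore defined over $\Qb$, and it is not the whole torus. Choose a non-zero $\nu\in\bZ^m$ such that the character $q^\nu$ is constant on it. Then $\pair{\nu}{c}$ takes a constant value $\alpha$ on $Y_0$. Both $\alpha$ and $e^{2\pi i\alpha}$ are algebraic, since $Y_0$ and $\ee(Y_0)$ are defined over $\Qb$. By the Gelfond--Schneider theorem, $\alpha$ is rational, so no point of $Y_0$ is free.
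\end{proof}

\section{The limit of large exponents}

In this section, we prove that the monodromy of a factor $E$ can only vary when its local exponents do. The essential case is that of a single parameter, which we let go to infinity.

\begin{para}\label{par:hbar}
Suppose $m=1$, so that the integrand is $f^ag^w$ for a single invertible function $g$. Set $\hbar=1/w$, and let $A$ be the localisation of $F[\hbar]$ at the ideal $(\hbar)$. This is a discrete valuation ring with residue field $F$ and fraction field $\Qb(w)(t)$. Multiplying the differential of \eqref{eq:logcomplex} by $\hbar$, we obtain the complex
\[
C=\bigl(\Omega^\bullet_{\overline X/F}(\log D)(eD)\otimes_FA,\ \hbar(d+\dlog f^a)+\dlog g\bigr).
\]
The same formula defines a complex of forms relative to $\Qb$, which is an extension of $C$ by $dt\wedge C[-1]$. The connecting map of this extension is an operator $\delta$ on the hypercohomology of $C$, and on that of $C/\hbar C$, over any open subset of $\overline X$. It is compatible with reduction modulo $\hbar$ and with Mayer--Vietoris sequences. The $A$-module $\bH^i(\overline X,C)$ is finitely generated. Its generic fibre is $M$, on which $\delta$ acts as $\hbar\partial$. Modulo $\hbar$, the operator $\delta$ is $F$-linear.

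We call an element of $\overline F$ \emph{logarithmic} if it is of the form $G'/G$ for some $G\in\overline F^\times$. The local-to-global argument in the next lemma is modelled on Katz's proof of the nilpotence of the Gauss--Manin connection \cite[\S5]{KatzNilpotent}.
\end{para}

\begin{lem}\label{lem:limit}
Let $E$ be a subquotient of $M$. In a suitable basis, its solutions are those of a system
\[
Y'=wB(t,\hbar)Y,
\]
where $B$ has entries in $A$ and all eigenvalues of $B(t,0)$ are logarithmic.
\end{lem}

\begin{proof}
Cover $\overline X$ by finitely many affine open sets $V$ with \'etale coordinates $x_1,\dots,x_d$ such that $D\cap V$ is given by $x_1\cdots x_d=0$; some of the $x_k$ may be invertible. Lift $\partial_t$ to $V$ by the rule $\partial_tx_k=0$, and consider the regular functions
\[
\xi_k=\frac{x_k\,\partial g/\partial x_k}{g},\qquad \xi=\frac{\partial_tg}{g}.
\]
On $V$, the complex $C/\hbar C$ is the Koszul complex of $\xi_1,\dots,\xi_d$, and $\delta$ acts on its cohomology as multiplication by $\xi$. This cohomology is a module over the finitely generated $F$-algebra $Q=\cO(V)/(\xi_1,\dots,\xi_d)$.

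Let $L$ be the residue field of a prime ideal of $Q$. The function $\xi_k$ is congruent modulo $x_k$ to the order of $g$ along $x_k=0$. If $x_k$ vanishes in $L$, this order is therefore zero. Hence $g$ is invertible at the prime in question, and its image $G\in L^\times$ satisfies
\[
dG/G=\xi\,dt\qquad\text{in }\Omega^1_{L/\Qb}.
\]
The left-hand side is closed, so $d\xi\wedge dt=0$, and the image of $\xi$ in $L$ is algebraic over $F$. Applying this to the minimal primes, we see that $\xi\in Q$ is annihilated by a non-zero polynomial over $F$. The roots of its minimal polynomial are the values of $\xi$ at the maximal ideals of $Q$. By the displayed equality, they are logarithmic.

This polynomial annihilates $\delta$ on the hypercohomology of $C/\hbar C$ over every affine open subset of $V$. By Mayer--Vietoris, a product of such polynomials annihilates $\delta$ on $\bH^i(\overline X,C/\hbar C)$, and hence on its subspace $\bH^i(\overline X,C)/\hbar$. The image of $\bH^i(\overline X,C)$ in $M$ is a lattice stable under $\delta$. It induces a stable lattice in $E$, whose reduction modulo $\hbar$ is a subquotient of $\bH^i(\overline X,C)/\hbar$. Any basis of this lattice will do.
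\end{proof}

\begin{lem}\label{lem:cone}
Let $B_0$ be a complex matrix with an eigenvalue of positive real part. There exist $\varepsilon,\kappa>0$ with the following property. If $y>0$, and $T(\theta)$ is a continuous $2\pi$-periodic matrix with $\|T-B_0\|\leq\varepsilon$, then the monodromy of $dY/d\theta=yT(\theta)Y$ has spectral radius at least $e^{2\pi\kappa y}$.
\end{lem}

\begin{proof}
Choose $\kappa>0$ smaller than the largest real part of an eigenvalue of $B_0$, and different from all these real parts. Solve Lyapunov's equation on the stable and on the unstable subspace of $B_0-\kappa$. This gives a hermitian matrix $H$, with at least one positive eigenvalue, such that
\[
H(B_0-\kappa)+(B_0-\kappa)^*H
\]
is positive definite. For small $\varepsilon$, the same holds with $T(\theta)$ in place of $B_0$. Along any solution, $u=Y^*HY$ then satisfies $u'\geq2\kappa yu$. If $u(0)>0$, we obtain $u(\theta)\geq e^{2\kappa y\theta}u(0)$ for all $\theta\geq0$, and the claim follows by letting $\theta$ go to infinity.
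\end{proof}

\begin{prop}\label{prop:oneparameter}
Suppose $m=1$, and let $E$ be a composition factor of $M$ whose local exponents at the points of $\Sigma$ do not depend on $w$. Then all the functions $\tau_\gamma$ are constant.
\end{prop}

\begin{proof}
Let $B$ be as in Lemma \ref{lem:limit}. As $\hbar\to0$, the matrix $B(t,\hbar)$ converges to $B(t,0)$ uniformly on compact sets that avoid a certain finite set of points. A change of basis with entries in $F$ preserves the shape of the system and replaces $B(t,0)$ with a conjugate matrix.

We first prove that $B(t,0)$ is nilpotent. Otherwise, it has an eigenvalue $G'/G$ with $G$ a non-constant algebraic function, and $G$ has a zero above some point of $\bP^1(\Qb)$. A M\"obius change of the variable preserves the conclusion of Lemma \ref{lem:limit}, so we may assume that this point is $t=0$. The eigenvalues of $tB(t,0)$ are integral over the local ring of $t=0$, because those of $B(t,0)$ are logarithmic. After a change of basis over $F$, the matrix $tB(t,0)$ is therefore regular at $t=0$. Let $B_0$ be its value there. One of the eigenvalues of $B_0$ is the value of $tG'/G$ at the zero of $G$, which is a positive rational number.

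Take $\varepsilon$ and $\kappa$ as in Lemma \ref{lem:cone}. Fix a small circle $t=\rho e^{i\theta}$ that encloses no non-zero point of $\Sigma$, and on which $\|tB(t,\hbar)-B_0\|\leq\varepsilon$ for all small $\hbar$. For $w=-iy$, the system on this circle reads
\[
dY/d\theta=y\cdot tB(t,\hbar)\,Y.
\]
Hence the spectral radius of its monodromy goes to infinity with $y$. But this is the local monodromy of $E_{-iy}$ at $t=0$, since the monodromy around the points outside $\Sigma$ is trivial. By hypothesis, its eigenvalues do not depend on $y$. This contradiction shows that $B(t,0)$ is nilpotent.

We may now assume that $B(t,0)$ is strictly upper triangular. Represent $\gamma$ by a loop, say of length $\ell$, on which $B(t,\hbar)$ converges uniformly. After conjugation by a constant diagonal matrix, $\|B(t,0)\|<1/\ell$ holds on the loop. The same bound then holds for $B(t,1/c)$ when $|c|$ is large, and Gr\"onwall's inequality gives
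\[
|\tau_\gamma(c)|\leq n\,e^{|c|}.
\]
A non-constant Laurent polynomial in $e^{2\pi ic}$ grows at least like $e^{2\pi|c|}$ along one half of the imaginary axis. By Lemma \ref{lem:traces}, the function $\tau_\gamma$ is constant.
\end{proof}

\begin{cor}\label{cor:constant}
Let $m$ be arbitrary, let $E$ be a composition factor of $M$, and let $W\subseteq\bC^m$ be the subspace orthogonal to all gradients of $E$. Then the functions $\tau_\gamma$ are invariant under translation by $W$.
\end{cor}

\begin{proof}
The space $W$ is spanned by integral vectors; let $v$ be one of them. The rational points of $S\setminus\cR$ are dense in $\bR^m$. Since $\tau_\gamma$ is entire, it suffices to show that $\tau_\gamma(b+\lambda v)$ is independent of $\lambda$ for each such point $b$.

The modules $M_{b+\lambda v}$ form a family as in \ref{par:family}, with one parameter $\lambda$ and with integrand $f^{a+\iota b}(g^v)^\lambda$. For transcendental $\lambda$, the point $b+\lambda v$ lies in $S\setminus\cR$. By Lemma \ref{lem:specialisation}, the restriction of $E$ to the line is thus a subquotient of the generic member of this family. Its local exponents at $\Sigma$ do not depend on $\lambda$. Proposition \ref{prop:oneparameter} applies to each of its composition factors, and $\tau_\gamma(b+\lambda v)$ is the sum of their traces.
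\end{proof}

\section{Geometric origin and growth conditions}\label{sec:arith}

We can now move the exponents of an integral into the field generated by the local exponents of a given factor. The theorem of the introduction follows by combining this with known properties of the equations of $G$-functions.

\begin{thm}\label{thm:descent}
Let $N$ be a composition factor of $M(s)$ for some $s\in\bC^r$, and let $k\subset\bC$ be the field generated by the local exponents of $N$. Then $N$ is a composition factor of $M(s')$ for some $s'\in k^r$, with the same $X$, $f$ and $i$.
\end{thm}

\begin{proof}
Choose a basis $1,c_1,\dots,c_m$ of the $\bQ$-vector space spanned by $1,s_1,\dots,s_r$. There is nothing to prove if $m=0$. After rescaling the $c_l$, we can write $s=a+\iota c$, with $a$ and $\iota$ as in \ref{par:family} and \ref{par:factors}. The point $c$ is free, and so lies outside $\cR$. By \eqref{eq:periodic}, we may replace $c$ with an integral translate. We can thus assume that it lies in a set $S$ that is small enough for all the factors in a composition series of $M$.

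The module $N$ then occurs in $E_c$ for one of these factors $E$. By Proposition \ref{prop:irreducible}, the module $E_c$ is a sum of copies of $N$, so all its local exponents lie in $k$. By Lemma \ref{lem:exponents}, we have $\pair{\mu}{c}\in k$ for every gradient $\mu$ of $E$. With $W$ as in Corollary \ref{cor:constant}, the affine space $c+W$ is therefore defined over $k$. Pick a point $c''\in k^m$ in it.

The complement of $S\setminus\cR$ in $c+W$ is a locally finite union of algebraic subsets, all of them proper since they miss $c$. It is hence nowhere dense in $c''+(W\cap\bR^m)$, and we can find a point
\[
c'\in c''+(W\cap\bQ^m)\subseteq k^m
\]
in $S\setminus\cR$. By Corollary \ref{cor:constant}, the regular singular modules $E_c$ and $E_{c'}$ have the same traces, and hence the same composition factors. Thus $N$ occurs in $E_{c'}$, which is a subquotient of $M(a+\iota c')$.
\end{proof}

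\begin{thm}\label{thm:main}
A differential module of Euler--Laplace type is of geometric origin if and only if it is regular singular with rational local exponents.
\end{thm}

\begin{proof}
The condition is necessary by \ref{par:rational}. Conversely, it passes to composition factors, and those are of Euler type by Proposition \ref{prop:noexp}. By Theorem \ref{thm:descent}, each of them occurs in a module $M(s')$ with $s'$ rational, which is of geometric origin.
\end{proof}

\begin{para}
An operator in $F[\partial]$ is called a \emph{$G$-operator} if it satisfies Galochkin's condition \cite[IV]{Gfunctions}. We call it \emph{globally nilpotent} if, for all prime numbers $p$ in a set of Dirichlet density one, its $p$-curvature is nilpotent at every place above $p$ of a field of definition. The Bombieri--Dwork conjecture asserts that $G$-operators are of geometric origin. Its strong form asserts the same for globally nilpotent operators. We need the following known results.
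\end{para}

\begin{thm}[Andr\'e, Chudnovsky, Katz, Lepetit]\label{thm:known}
Let $L\in F[\partial]$ be a non-zero operator.
\begin{enumerate}
\item If $L$ is of geometric origin, then it is a $G$-operator, and all its solutions in $\Qb[\![t]\!]$ are strict $G$-functions.
\item If $L$ is a $G$-operator, then it is globally nilpotent. If $L$ is globally nilpotent, then it is regular singular with rational local exponents.
\item If $L$ is the minimal operator of a $G$-function in the wide sense, then it is regular singular with rational local exponents.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[V, 6.6 and Appendix]{Gfunctions}. For (2), see \cite[IV, \S5]{Gfunctions}, \cite[\S13]{KatzNilpotent} and \cite[III, Th.\,6.1]{DGS}. In the strict sense, (3) follows from (2) and Chudnovsky's theorem \cite{Chudnovsky}. Its extension to the wide sense was sketched in \cite{GevreyII} and is proved in \cite{Lepetit}.
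\end{proof}

\begin{cor}
For an operator $L\in F[\partial]$ of Euler--Laplace type, the following are equivalent:
\begin{enumerate}
\item $L$ is of geometric origin.
\item $L$ is a $G$-operator.
\item $L$ is globally nilpotent.
\item $L$ is regular singular with rational local exponents.
\end{enumerate}
\end{cor}

\begin{proof}
Each statement implies the next by Theorem \ref{thm:known}, and (4) implies (1) by Theorem \ref{thm:main}.
\end{proof}

\begin{lem}\label{lem:laplace}
Let $(a_n)$ be a sequence of algebraic numbers. If $\sum a_nt^n/n!$ is of Euler--Laplace type, then so is $\sum a_nt^n$.
\end{lem}

\begin{proof}
Let $L$ be a minimal operator for the first series, taken in the Weyl algebra $\sD=\Qb[t,\partial]$. The substitution $t\mapsto-\partial_z$, $\partial\mapsto z$ turns $L$ into an operator that sends $\sum a_nz^{-n-1}$ to a polynomial. The change of variable $z\mapsto1/z$ preserves the Euler--Laplace type, and the Fourier transform is exact. It is thus enough to show that, for each composition factor $K$ of the $\sD$-module $\sD/\sD L$, the generic fibre of the Fourier transform of $K$ is of Euler--Laplace type.

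If $K$ is supported at a point $b\in\Qb$, its transform is the module of $e^{-bz}$. Otherwise, $K$ is the unique simple $\sD$-module extending its generic fibre, and this fibre is a composition factor of some $M(s,\varphi)$. Spread out $X$ to a morphism $\pi\colon\mathcal X\to\bA^1$ of smooth varieties over $\Qb$, on which $\varphi$ is regular and the $f_j$ are invertible. Over $\bC$, the module $K$ is then a composition factor of a cohomology module of the direct image of $e^\varphi f^s$ under $\pi$. The Fourier transform of this direct image has as generic fibre the de Rham cohomology of $\mathcal X$ over $\bC(z)$, twisted by $e^{\varphi-z\pi}f^s$. This is again a module of the kind allowed in Definition \ref{def:type}.
\end{proof}

\begin{cor}\label{cor:siegel}
Let $(a_n)$ be a sequence of algebraic numbers such that $\sum a_nt^n$ or $\sum a_nt^n/n!$ is of Euler--Laplace type. If $\log H_n=o(n\log n)$, then $\sum a_nt^n$ is of geometric origin and $\log H_n=O(n)$.
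\end{cor}

\begin{proof}
By Lemma \ref{lem:laplace}, the series $\sum a_nt^n$ is of Euler--Laplace type in both cases. Its minimal operator is regular singular with rational exponents by Theorem \ref{thm:known}\,(3), and hence of geometric origin by Theorem \ref{thm:main}. We conclude by Theorem \ref{thm:known}\,(1).
\end{proof}

\begin{ex}
We end with an elementary special case. Let $\Delta\subset\bR^k$ be a rational polytope, and consider the multiple binomial sum
\[
a_n=\sum_{\nu\in n\Delta\cap\bZ^k}b^\nu\prod_{j=1}^d\binom{\alpha_j+A_j(n,\nu)}{B_j(n,\nu)},
\]
where $b\in(\Qb^\times)^k$, the $A_j$ and $B_j$ are affine forms with integer coefficients, and the $\alpha_j$ are arbitrary algebraic numbers. For small $t$, Cauchy's formula gives
\[
\sum_{n\geq0}a_nt^n=\frac1{(2\pi i)^d}\int_{|x_j|=1/2}\Phi(t,x)\prod_{j=1}^d(1+x_j)^{\alpha_j}\frac{dx_j}{x_j},
\]
where $\Phi=\sum_{n,\nu}t^nb^\nu\prod_j(1+x_j)^{A_j(n,\nu)}x_j^{-B_j(n,\nu)}$. This last sum runs over the lattice points of a rational cone, so $\Phi$ is a rational function and Corollary \ref{cor:siegel} applies. The conjugates of $a_n$ are sums of the same kind, and hence grow at most exponentially. We obtain a dichotomy: the common denominator of $a_0,\dots,a_n$ either grows at most exponentially, or exceeds $n!^{\varepsilon}$ infinitely often for some $\varepsilon>0$. In the first case, the generating series is of geometric origin. That case does occur with irrational parameters, as one sees from the classical identity
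\[
\sum_{\nu=0}^n\binom{\alpha+2\nu}{\nu}\binom{-\alpha+2n-2\nu}{n-\nu}=4^n.
\]
\end{ex}

\end{document}
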